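# The Floer potential of an orbifold sphere as a sum over vertex clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Hong, Kim and Lau gave an algorithm for the Lagrangian Floer potential of $\mathbb P^1_{a,b,c}$. In the elliptic and hyperbolic cases they proved that the potential converges and has an isolated singularity at the origin. We give a short proof of these results. The polygons being counted correspond to finite connected sets of vertices of the $(a,b,c)$-triangulation that obey one rule: a set containing two vertices of a black triangle contains the third. This gives one formula and one algorithm for all $a,b,c\ge2$. Convergence and isolatedness then follow from a single estimate.

## 1. Introduction

### The potential

Fix $a,b,c\ge 2$ and put $\delta=1-\frac1a-\frac1b-\frac1c$. Let $E$ be the sphere, the Euclidean plane or the hyperbolic plane according as $\delta<0$, $\delta=0$ or $\delta>0$. Reflections in the sides of a triangle $ABC$ with angles $\pi/a,\pi/b,\pi/c$ generate a triangulation $\Delta$ of $E$, with vertices of types $A,B,C$. A triangle is *white* if $A,B,C$ occur counterclockwise, and *black* otherwise. Let $G$ be the orientation-preserving subgroup of the reflection group, so that $\mathbb P^1_{a,b,c}=E/G$.

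The preimage $L\subset E$ of Seidel's Lagrangian [S] is the union of the boundaries of the *middle triangles*, one inscribed in each triangle of $\Delta$. It is a four-valent graph. We call its edges *arcs* and its vertices *crossings*. A crossing has type $x$, $y$ or $z$ if it lies on an edge $BC$, $CA$ or $AB$ of $\Delta$, respectively.

The faces of $L$ are the middle triangles, of symplectic area $1$, and one *vertex face* around each vertex of $\Delta$, of symplectic area $2a$, $2b$ or $2c$. At the crossing on an edge $uv$, the four quadrants are, in cyclic order,
$$\text{a white triangle},\quad\text{the face of }u,\quad\text{a black triangle},\quad\text{the face of }v .$$
Orient $L$ so that white middle triangles are on the left and black ones on the right. A *Seidel line* is a path in $L$ that goes straight through every crossing.

A *polygon* is an orientation-preserving immersion of a closed disc into $E$, up to reparametrisation, whose boundary follows $L$ in the positive direction. At each crossing the boundary either goes straight or makes a convex corner around the white quadrant. The potential is
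$$W=\sum_{U \bmod G}(-1)^{s}\,\frac{s+s'}{|G_U|}\,q^{\operatorname{Area}(U)}x^Py^Qz^R .\tag{1}$$
Here $U$ runs over polygons, $G_U$ is the stabiliser, and $P,Q,R$ count the corners of types $x,y,z$. The numbers $s$ and $s'$ count the boundary arcs that separate an $A$-face from a white and from a black triangle, respectively.

Formula (1) is due to Cho, Hong and Lau [CHL]. It is the starting point of [CHKL] (Proposition 3.5 there), and it is ours.

### Results

A set of vertices of $\Delta$ is *closed* if no black triangle has exactly two vertices in it. The *closure* $\langle M\rangle$ of a set $M$ is obtained by repeatedly adding such missing third vertices. A **cluster** is a nonempty, finite, connected, closed set of vertices, other than the set of all vertices of the sphere.

For a cluster $K$, let $i,j,k$ be its numbers of vertices of types $A,B,C$. Let $f$ be the number of black triangles with all three vertices in $K$. Put
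$$n=i+j+k,\qquad N=ai+bj+ck .$$

**Theorem 1 (formula and algorithm).** *Let $a,b,c\ge2$. All polygons are embedded, and those other than the white middle triangles correspond bijectively to clusters. Moreover*
$$W=-qxyz+\sum_{K\bmod G}(-1)^{bj+ck+1-n-f}\,\frac{N+1-n-2f}{|G_K|}\;q^{3N+1-n}\,\frac{x^{ai}y^{bj}z^{ck}}{(xyz)^{n-1}} .\tag{2}$$
*To compute $W$ modulo $q^{8m}$, start with the three vertices of one triangle, each as a one-vertex cluster. Repeatedly form $\langle K\cup\{v\}\rangle$, where $K$ has already been found and $v\notin K$ is a neighbour of $K$. Abandon a closure if it exceeds $m$ vertices or fills the sphere. Sum (2) over the $G$-orbits found.*

For the second theorem put
$$X=q^3x,\quad Y=q^3y,\quad Z=q^3z,\qquad \rho=\max(|X|^a,|Y|^b,|Z|^c),\qquad t=|q|^8\rho^{\delta}.$$
When $\delta=0$ this means $t=|q|^8$. When $\delta<0$ the sum (2) is finite.

**Theorem 2 (convergence and isolated singularity).** *Let $\delta\ge0$. There is $t_0>0$ such that $W$ converges to a holomorphic function on the neighbourhood $\{t<t_0\}$ of $0\in\mathbb C^4$. For fixed $q\ne0$, its only critical point in this region is $x=y=z=0$.*

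*Over the Novikov field $\Lambda$, with $q$ of positive valuation, convergence and the statement on critical points hold on $\{t<1\}$. This region contains $\{|x|,|y|,|z|\le1\}$, and it is all of $\Lambda^3$ if $\delta=0$.*

We also recover the structure theorem behind the original algorithm. A *chord* of a polygon is the closure of a component of the intersection of its interior with a Seidel line. The piece on the left of a chord is its *cap*. Following [CHKL, Definition 7.1], $U'$ arises from $U$ by an *elementary move* if $U$ is a cap of $U'$ and no polygon lies strictly between them.

**Theorem 3 (elementary moves).** *Let $\delta\ge0$. For every cluster $K$ and neighbour $v\notin K$, the set $\langle K\cup\{v\}\rangle$ is a cluster. These steps are exactly the elementary moves between clusters. The polygon of $K$ arises from a white middle triangle by elementary moves, and every such sequence has exactly $n-f$ moves.*

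Theorem 3 is not needed for Theorems 1 and 2.

### Previous work, and what is new

The algorithm, convergence and isolatedness are the main results of [CHKL] (Theorems 7.5, 8.5, 8.6, 13.1 and 13.3; the number of moves is Lemma 8.4). Their algorithm uses a hexagonal tessellation, diagrams and boundary words. It needs four types of faces, a five-case separation lemma and nine substitution formulas, and the spherical cases are done separately. Isolatedness is proved in three elliptic and three hyperbolic cases, using normal forms, lemmas that exclude certain monomials, and Weierstrass preparation.

Amorim, Cho, Hong and Lau [ACHL] later used the variables $X,Y,Z$ and Gauss–Bonnet to prove non-archimedean convergence of the bulk-deformed potential. With virtual techniques they also identified its Jacobian ring with quantum cohomology. For the algorithm they refer to [CHKL], and I know of no other proof of it.

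The new ingredients here are:

- the description of polygons by clusters, which gives (2) and makes the algorithm almost immediate;
- one embeddedness argument for all three geometries, including cone points of order two;
- a proof of isolatedness that needs no information about individual higher monomials.

Several ideas are borrowed. The periodic billiard path of Section 2 is Fagnano's, and it appears in [CHKL, Lemma 4.1]. Lemma 4 adapts the usual local-to-global argument for convexity [BH, II.4.14]. On the triangular lattice, our closure is the filling process studied in [SS]. The perimeter bound in Section 5 is a standard device from bootstrap percolation. Section 4 is an elementary instance of Newton nondegeneracy [Ko].

Apart from (1), we use only classical geometry: Hopf–Rinow, Gauss–Bonnet and the isoperimetric inequality on the sphere. The closed $q$-series for $(2,3,6)$ and $(2,4,4)$ and the $E_6,E_7,E_8$ tables in [CHKL] are evaluations of the sum (2), which we do not repeat.

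## 2. Polygons are embedded

We first choose metrics in which the Seidel lines are geodesics. They are auxiliary and have nothing to do with the symplectic areas in (1).

An acute Euclidean or spherical triangle has an inscribed triangle whose vertices are interior to the sides and which obeys the law of reflection. In the Euclidean case this is the triangle of the feet of the altitudes. Its angle on the side opposite an angle $\theta$ is $\pi-2\theta$.

We recall the classical proof, which also works on the sphere. Take an inscribed triangle of least perimeter. If it had a vertex at $A$, its perimeter would be at least $2|AH|$, where $H$ is the foot of the altitude from $A$. Reflect $H$ in $AB$ and $AC$ to get $H'$ and $H''$. By acuteness the pentagon $AH'BCH''$ is convex. Its diagonal $H'H''$ therefore folds back to an inscribed triangle of perimeter less than $2|AH|$, a contradiction. So all three vertices are interior to the sides, and first variation gives the law of reflection.

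For small $\varepsilon>0$ choose an acute triangle $T_\varepsilon$ as follows.

- If $\delta\ge0$, relabel cyclically so that $b,c\ge3$. Take a Euclidean triangle. It is equilateral if $a\ge3$, and has angles $\frac\pi2-\varepsilon,\ \frac\pi b+\varepsilon,\ \frac\pi2-\frac\pi b$ if $a=2$. In the latter case $\frac\pi2-\frac\pi b\ge\frac\pi c$.
- If $\delta<0$, take the spherical triangle with angles $\frac\pi a,\frac\pi b,\frac\pi c$, except that each right angle is decreased by $\varepsilon$.

The relabelling is used only in this section and in Section 5, where signs play no role.

Identify $ABC$ with $T_\varepsilon$ by a homeomorphism that respects the vertices and takes the middle triangle to the inscribed triangle above. Extend by reflections. This defines a cone metric $g_\varepsilon$ on $E$. By the law of reflection, the Seidel lines are geodesics. Every vertex has curvature ($2\pi$ minus the cone angle) at most $4\varepsilon$.

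By a geodesic we mean a locally shortest path. At a cone point it makes an angle at least $\pi$ on both sides. So Gauss–Bonnet gives:

> **(GB)** A disc bounded by a simple geodesic loop, possibly with a corner at its base point, has total curvature at least $\pi$. A disc bounded by two geodesics has total curvature at least the sum of its two angles.

If $\delta\ge0$, the triangles are flat and $E$ is a plane. A disc whose boundary lies in a fixed compact set contains boundedly many vertices. Hence:

> **(F)** If $\delta\ge0$, discs whose boundaries lie in a fixed compact set have total curvature at most $C\varepsilon$, with $C$ independent of $\varepsilon$.

**Lemma 4.** *Let $u:D\to E$ be an orientation-preserving immersion of a compact connected surface, satisfying the boundary conditions of a polygon. Then $u$ is injective and $D$ is simply connected.*

*Proof.* Both claims follow if the induced map $\tilde D\to E$ from the universal cover is injective. Suppose two points have the same image $\xi$. Small neighbourhoods of both cover the points near $\xi$ that lie to the left of every branch of $L$ through $\xi$. So we may assume that both points are interior.

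Pull back $g_\varepsilon$ and join the two points by a shortest path $\sigma$ in $\tilde D$. The boundary is geodesic with convex corners, so $\sigma$ stays in the interior. Its image is therefore a geodesic that returns to its starting point. This image contains a simple geodesic loop $\gamma\subset u(D)$.

If $\delta\ge0$, this contradicts (GB) and (F) for small $\varepsilon$.

Let $\delta<0$. All cone angles are at most $2\pi$, and a shortest path cannot pass through a cone point of angle less than $2\pi$. So $\sigma$ is a smooth minimising geodesic in curvature $1$, and $\operatorname{length}(\gamma)\le\pi$. By (GB), both discs bounded by $\gamma$ have area at least $\pi-O(\varepsilon)$.

As $\varepsilon\to0$, the space $(E,g_\varepsilon)$ is $(1+o(1))$-bi-Lipschitz to the unit sphere. There the isoperimetric inequality says that the squared length of a simple loop is at least the product of the two areas it bounds. Thus $\pi^2\ge3\pi^2-o(1)$, a contradiction. ∎

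## 3. Proof of Theorem 1

For a cluster $K$, let $U(K)$ be the union of the following closed faces:

- the vertex faces of the vertices in $K$;
- the middle triangles of the white triangles with at least one vertex in $K$;
- the middle triangles of the black triangles with all three vertices in $K$.

**Clusters give polygons.** Consider the crossing on an edge $uv$. If neither $u$ nor $v$ is in $K$, then $U(K)$ occupies at most the white quadrant. If exactly one is, it occupies the white quadrant and one vertex quadrant. If both are, it occupies all four quadrants, since $K$ is closed.

So $U(K)$ is a compact surface satisfying the boundary conditions of a polygon. It is connected because $K$ is, and it is not all of $E$. By Lemma 4 it is a disc.

**Polygons give clusters.** A polygon $U$ is embedded by Lemma 4, so it is a union of faces. Its boundary is positively oriented. Hence, if it contains the face on the right of an arc, it contains the face on the left. So with a black middle triangle it contains the three adjacent vertex faces, and with a vertex face it contains all adjacent white middle triangles.

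Let $K$ be the set of vertices whose faces lie in $U$. If $u,v\in K$ are adjacent, then $U$ contains three quadrants at the crossing on $uv$. By convexity it contains the black quadrant too, and hence the face of the third vertex. So $K$ is closed, and the black middle triangles in $U$ are those with all three vertices in $K$.

A white middle triangle of $U$ with no vertex in $K$ meets no other face of $U$, so it is all of $U$. In every other case $U=U(K)$. The set $K$ is connected, because different components of $K$ would give disjoint parts of $U$.

**The weights.** Let $w$ be the number of white middle triangles in $U=U(K)$. Each crossing in $U$ belongs to exactly one of them, so there are $3w$ crossings. Counting arcs by the face on their left gives $3w+N$ arcs. There are $w+f+n$ faces. Euler's formula gives
$$w=N+1-n-f,\qquad\text{so}\qquad \operatorname{Area}(U)=2N+w+f=3N+1-n .$$

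The $x$-corners correspond to the white triangles whose only vertex in $K$ has type $A$. There are $f$ edges of type $BC$ with both ends in $K$, one in each black triangle of $K$. So $bj+ck-f$ white triangles have their $B$- or $C$-vertex in $K$. Subtracting this from $w$, and arguing likewise for $y$ and $z$, we get
$$P=ai+1-n,\qquad Q=bj+1-n,\qquad R=ck+1-n .\tag{3}$$

The $A$-faces of $U$ border $ai$ white and $ai$ black middle triangles. Hence $s=w-ai$ and $s'=ai-f$. Substituting in (1) proves (2). From (3) we also obtain the area formula of [CHKL, Theorem 6.3], in the form
$$\operatorname{Area}(U)=3(P+Q+R)+8(n-1),\qquad \frac Pa+\frac Qb+\frac Rc=1+\delta(n-1).\tag{4}$$

**The algorithm.** By (4), only clusters with $n\le m$ matter modulo $q^{8m}$. The closure of a connected set is connected, so the algorithm produces only clusters. It works within a finite part of $\Delta$, so it stops.

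Let $K'$ be any cluster with at most $m$ vertices. After applying an element of $G$, it contains one of the starting vertices. If $K\subsetneq K'$ has been found, then $K$ has a neighbour $v\in K'\setminus K$, because $K'$ is connected. Then $\langle K\cup\{v\}\rangle\subseteq K'$, because $K'$ is closed. Repeating this step reaches $K'$. ∎

**Examples.** The one-vertex clusters contribute $X^a+(-1)^bY^b+(-1)^cZ^c$. A single black triangle contributes
$$(-1)^{b+c+1}(a+b+c-4)\,q^{3(a+b+c)-2}x^{a-2}y^{b-2}z^{c-2}.$$
This is $-8q^{34}x^2y^2z^2$ for $(4,4,4)$, $7q^{31}yz^4$ for $(2,3,6)$, and $-6q^{28}yz^3$ for $(2,3,5)$, in agreement with [CHKL].

For $(2,2,c)$, the triangulation is the suspension of a $2c$-cycle. Apart from single equatorial vertices, a cluster consists of one pole and $l\ge0$ of the $c$ black triangles at that pole, no two consecutive. There are $\frac{c}{c-l}\binom{c-l}{l}$ choices. The stabiliser of the pole has order $c$, and $N+1-n-2f=c$. So (2) gives the formula of [CHKL, Theorem 12.2]:
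$$W=-qxyz+q^6x^2+q^6y^2+\sum_{0\le l\le c/2}(-1)^{c+l}\frac{c}{c-l}\binom{c-l}{l}q^{3c+10l}z^{c-2l}.$$

## 4. Proof of Theorem 2

All constants in this section depend only on $a,b,c$. By (4), the monomial of an $n$-vertex cluster satisfies
$$\bigl|q^{\operatorname{Area}}x^Py^Qz^R\bigr|=\bigl|q^{8(n-1)}X^PY^QZ^R\bigr|\le\rho\,t^{\,n-1}.$$

Let $d=2\max(a,b,c)$, the largest degree in $\Delta$. A connected set of $n$ vertices is traced out by a walk of length $2n-2$ around a spanning tree. So there are at most $3d^{2n}$ clusters with $n$ vertices, modulo $G$. Their coefficients in (2), and their exponents $P,Q,R$, are at most $dn$ in absolute value.

Thus (2) converges absolutely and locally uniformly on $\{t<t_0\}$ for small $t_0$. Its terms are monomials in $x,y,z,q$, so the sum is holomorphic. The same bounds show that
$$W=-\mu+X^a\pm Y^b\pm Z^c+F,\qquad \mu=q^{-8}XYZ,$$
where $F$ is the sum of the terms with $n\ge2$, and
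$$|x\partial_xF|,\ |y\partial_yF|,\ |z\partial_zF|=O(t\rho).$$

By (4), $W$ has no constant or linear terms in $x,y,z$. So the origin is a critical point with value $0$. At any other critical point we have $\rho>0$ and
$$aX^a=\mu+O(t\rho),\qquad \pm bY^b=\mu+O(t\rho),\qquad \pm cZ^c=\mu+O(t\rho).$$

Write $\asymp$ for equality up to constant factors. One of $|X|^a,|Y|^b,|Z|^c$ equals $\rho$, so for small $t$ its equation gives $|\mu|\asymp\rho$. The other two equations then show that all three are $\asymp\rho$. Therefore
$$\rho\asymp|\mu|=|q|^{-8}|XYZ|\asymp|q|^{-8}\rho^{1-\delta}=\rho/t .$$
This is impossible once $t_0$ is small enough.

The same proof works over $\Lambda$ with the absolute value $e^{-\lambda\operatorname{val}}$, for every $\lambda>0$ and with the same constants. If $t<1$ for one value of $\lambda$, then $t<t_0$ for large $\lambda$. This proves the statement over $\Lambda$. ∎

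**Remark.** If $\delta=0$, the series converges for all complex $|q|<1$. Indeed, by (4) a polygon has at most six corners, and its boundary has $O(n)$ arcs. It is determined by one boundary arc and the positions of its corners along the boundary. So the number of clusters modulo $G$ grows only polynomially in $n$.

## 5. Proof of Theorem 3

Here $\delta\ge0$ and $b,c\ge3$. Call a crossing *thin* if $a=2$ and it has type $x$. For any finite set $M$ of vertices, let $r(M)$ be $|M|$ minus the number of black triangles with all vertices in $M$. For a cluster, $r=n-f$.

**Lemma 5.** *A Seidel line never returns to a point. If, followed in either direction, it leaves a polygon at a corner or at a crossing that is not thin, then it never meets that polygon again.*

*Proof.* The first claim follows from (GB) and (F).

Suppose the line leaves $U$ at $\xi$ and returns. Close up its first excursion by a shortest path in $U$. This path is a geodesic of $E$ because $U$ is locally convex. We obtain a disc bounded by two geodesics.

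The angle of this disc at $\xi$ contains a whole quadrant. If $\xi$ is a corner of $U$, it contains a vertex quadrant. Let $\theta$ be the angle of $T_\varepsilon$ opposite the side containing $\xi$. The vertex quadrants at $\xi$ have angle $2\theta$, and the other two have angle $\pi-2\theta$. Only the latter can tend to $0$ with $\varepsilon$, and only at a thin crossing. So the angle at $\xi$ is bounded below, contradicting (GB) and (F). ∎

In particular, a chord cuts a polygon into two discs, and its cap is again a polygon.

The arcs of a Seidel line border white and black middle triangles alternately. The first and last arcs of a chord border white ones, because the crossings of a black middle triangle of $U(K)$ are interior to $U(K)$. So a chord either has one arc, and its cap is a white middle triangle, or it has at least three arcs. In the second case call it *long*. We need two facts.

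**(i)** *In $U(K)$, exactly $r(K)-1$ long chords start at crossings of each type.*

By symmetry consider type $x$. In a white triangle $ABC$, the arc from $x$ to $y$ starts a chord exactly when $C\in K$ and $B\notin K$. There are $ck-f$ such triangles. The chord fails to be long exactly when also $A\notin K$, which happens $R$ times. By (3), $ck-f-R=n-f-1$.

**(ii)** *A long chord starting at a thin crossing has three arcs, and its cap is the polygon of a one-vertex cluster.*

The cap has an $x$-corner. So its cluster meets some white triangle $ABC$ only in $A$. Since $a=2$, each of the other two neighbours of $A$ lies in a black triangle with $A$ and one of $B,C$. Closedness excludes these neighbours, so the cluster is $\{A\}$. Its polygon is a bigon with three arcs on each side.

**Lemma 6.** *If $K\subsetneq K'$ are clusters, then $U(K)$ lies in a cap of $U(K')$, and $r(K)<r(K')$.*

*Proof.* Write $U=U(K)$ and $U'=U(K')$. Some arc of $\partial U$ runs through the interior of $U'$. Let $\ell$ be the chord of $U'$ containing it. In both directions its line leaves $U$ at a corner. By Lemma 5, $\ell$ misses the interior of $U$. So $U$ lies in the cap of $\ell$, and $\ell$ is long. By (i), $r(K')\ge2$. This settles the case $|K|=1$.

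Let $|K|>1$. Call a long chord *good* if it does not start at a thin crossing. By (i), the polygon of a cluster has $3(r-1)$ good chords if $a\ge3$, and $2(r-1)$ if $a=2$.

Every good chord of $U$ extends to a long chord of $U'$. The extension is good, since otherwise by (ii) it has only three arcs and equals the original chord. Distinct good chords have distinct extensions, by Lemma 5 applied backwards from the start of the later one. Finally, $\ell$ is good by (ii), and it is not such an extension. So $U'$ has more good chords than $U$. ∎

Now let $K$ be a cluster and $v\notin K$ a neighbour. Form $K'=\langle K\cup\{v\}\rangle$ by adding one vertex at a time. Each vertex added after $v$ completes a black triangle. So every intermediate set $M$ has $r(M)\le r(K)+1$.

Suppose the connected plane graph spanned by $M$ has $e$ edges and an outer boundary walk of length $h$. It has $e-|M|+1$ bounded faces, each of length at least three, so $h\le3|M|-e-3$. Black triangles share no edges, so $e$ is at least three times the number of black triangles in $M$. Hence
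$$h\le3r(M)-3\le3r(K).$$
Thus the outer walk, and with it $M$, lies in a ball of bounded radius. The process therefore stops, and $K'$ is a cluster.

By Lemma 6, $r(K')=r(K)+1$, and no cluster lies strictly between $K$ and $K'$. So $U(K)$ equals the cap given by that lemma, and the step is an elementary move. Conversely, any cluster strictly containing $K$ contains some $\langle K\cup\{v\}\rangle$. So every elementary move from $U(K)$ has this form.

Finally, a white middle triangle is a cap of $U(\{v\})$ for each of the three vertices $v$ of its white triangle. Every strictly larger polygon contains one of these three polygons. So the first elementary move produces exactly the one-vertex clusters, which have $r=1$. The algorithm of Theorem 1 reaches every cluster from these, and each step raises $r$ by one. ∎
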